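\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\bm 1}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\clip}{clip}
\allowdisplaybreaks

\title[Tensor Ising Models without Spectral Conditions]{Pseudolikelihood Estimation in Tensor Ising Models without Spectral Conditions}
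\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the maximum pseudolikelihood (MPL) estimate of the inverse temperature of a $p$-tensor Ising model, computed from one sample on $N$ nodes. The known general consistency theorems, for $p=2$ as well as for $p\geq 3$, assume a bound on a spectral norm or on the row sums of the interactions. We remove this assumption. Our main result is a finite sample error bound for arbitrary tensors, whose hypothesis involves only three values of the log-partition function. It implies a sharp threshold for every model whose Hamiltonian is $O(N)$ in absolute value. The MPL estimate is $\sqrt N$-consistent at all inverse temperatures beyond the point where the entropy per spin drops below $\log 2$, and before this point no estimator is $\sqrt N$-consistent on a set of positive measure. The bound $O(N)$ cannot be relaxed by any diverging factor. The error bound also gives the optimal rate when the log-partition function grows sublinearly. As applications, we obtain $\sqrt N$-consistency at all temperatures for sparse hypergraphs with unbounded degrees, and for diluted and heavy-tailed $p$-spin glasses. The proof replaces the spectral bound by a Grothendieck inequality under the Gibbs measure, and derives the curvature of the pseudolikelihood from the logarithmic Sobolev inequality for the uniform measure.
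\end{abstract}

\maketitle

\section{Introduction}

Tensor Ising models describe binary data in which groups of $p\geq 2$ individuals interact. Let $\bm J_N=((J_{i_1\ldots i_p}))$ be a nonzero symmetric $p$-tensor, indexed by $[N]=\{1,\ldots,N\}$, which vanishes whenever two indices coincide. The corresponding model on $\cC_N=\{-1,1\}^N$ is
\begin{equation}\label{model}
\P_\beta(\bm x)=2^{-N}e^{\beta H_N(\bm x)-F_N(\beta)},\qquad
H_N(\bm x)=\sum_{1\leq i_1,\ldots,i_p\leq N}J_{i_1\ldots i_p}x_{i_1}\cdots x_{i_p},
\end{equation}
where $F_N(\beta)=\log\E_0e^{\beta H_N}$ is the log-partition function. The tensor is known, and the task is to estimate $\beta>0$ from one observation $\bm X\sim\P_\beta$. Since $F_N$ is in general intractable, the usual choice is Besag's maximum pseudolikelihood (MPL) estimate $\hat\beta_N$ \cite{besag}.

For $p=2$, Chatterjee \cite{chatterjee} proved that $\hat\beta_N$ is $\sqrt N$-consistent\footnote{Estimators $T_N$ are $\sqrt{a_N}$-consistent at $\beta$ if $\lim_{M\to\infty}\limsup_{N\to\infty}\P_\beta(\sqrt{a_N}|T_N-\beta|>M)=0$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. The notation $a\lesssim_p b$ means $a\leq C(p)b$.} when $\|\bm J_N\|=O(1)$ and $F_N(\beta)=\Omega(N)$. Keeping the bound on $\|\bm J_N\|$, Bhattacharya and Mukherjee \cite{BM} obtained the rate $F_N(\beta)^{-1/2}$ away from critical points, under two technical conditions. Dagan et al.\ \cite{DDDK} obtained this rate at all points, up to a factor $\log\log N$, for matrices with bounded absolute row sums. For general $p$, Mukherjee, Son and Bhattacharya \cite{MSB} introduced the \emph{local interaction matrix} $\bm J_N(\bm x)$, with entries $\sum_{i_3,\ldots,i_p}J_{ij i_3\ldots i_p}x_{i_3}\cdots x_{i_p}$. Their main theorem states that $\hat\beta_N$ is $\sqrt N$-consistent at $\beta$ if
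\begin{align}
\sup_{N}\E_\beta\|\bm J_N(\bm X)\|^4&<\infty,\label{old1}\\
\liminf_{N\to\infty}F_N(\beta)/N&>0.\label{old2}
\end{align}

A spectral condition such as \eqref{old1} excludes many standard models. A single vertex of large degree, or a single large coupling, can violate it. In particular it fails on sparse Erd\H os--R\'enyi hypergraphs. The normalization which is natural in statistical physics asks only that the energy be \emph{extensive}:
\begin{equation}\label{extensive}
\max_{\bm x\in\cC_N}|H_N(\bm x)|=O(N).
\end{equation}

In this paper we show that no spectral condition is needed. Theorem \ref{main} bounds the error of the MPL estimate by a multiple of $F_N(\beta)^{-1/2}$, for any tensor, under a single inequality between values of $F_N$. Under \eqref{extensive}, it implies that the MPL estimate is $\sqrt N$-consistent at almost every $\beta$ at which any given sequence of estimators is (Theorem \ref{threshold}). In this generality the threshold is determined by the entropy, and \eqref{old2} is no longer the right criterion. To our knowledge these results are new even for $p=2$. Two examples show that \eqref{extensive} is the best possible growth condition. We also recover the theorem of \cite{MSB}, with a second moment in place of the fourth (Proposition \ref{spectral}).

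As in \cite{chatterjee,BM,MSB}, we bound the second moment of the score from above and the curvature of the log-pseudolikelihood from below. Those papers use the spectral norm in both steps, so both need a new argument. For the score, we dominate the Taylor remainder by a discrete derivative of a monotone function of the local fields. An integration by parts then leaves only bilinear forms in $\bm J_N(\bm X)$, and a version of Grothendieck's inequality bounds these by the log-partition function. For the curvature, we show that a large likelihood ratio with respect to the uniform measure forces many local fields to be appreciable.

\subsection{Related Work}
Single sample estimation of several parameters is studied in \cite{GM,CSW} for matrices and in \cite{DDP,MSW} for tensors. Deb \cite{deb} proves central limit theorems for MPL estimates. For Ising models, all of these papers assume bounded row sums or a bounded spectral norm. For instance, the diluted spin glasses in \cite{CSW} have average degree much larger than $\log N$. With many independent samples, Koehler, Heckett and Risteski \cite{KHR} relate the efficiency of the pseudolikelihood to functional inequalities for the Gibbs measure. We need such an inequality only for the uniform measure, so there is no restriction on the temperature.

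\section{Statements of the Main Results}

The general error bound is stated in Section \ref{sec:rate}. Section \ref{sec:opt} concerns its optimality, and Section \ref{sec:app} contains the applications.

\subsection{Rate of Consistency of the MPL Estimator}\label{sec:rate}
Let $m_i(\bm x)=\sum_{i_2,\ldots,i_p}J_{ii_2\ldots i_p}x_{i_2}\cdots x_{i_p}$. As in \cite{MSB}, the MPL estimate is
\begin{equation}\label{mple}
\hat\beta_N=\inf\Big\{b\geq0:\ H_N(\bm X)-\sum_{i=1}^N m_i(\bm X)\tanh(pb\,m_i(\bm X))=0\Big\},
\end{equation}
with $\inf\emptyset=\infty$. We use \eqref{model} for all real $\beta$. The function $F_N$ is convex with $F_N(0)=F_N'(0)=0$, so it is nonnegative and monotone on each half-line.

\begin{defn}
The log-likelihood ratio of $\P_\beta$ with respect to the uniform measure $\P_0$ is $\ell_\beta(\bm x)=\beta H_N(\bm x)-F_N(\beta)$. The Kullback--Leibler divergence and the Bhattacharyya distance between these measures are
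\[
K_N(\beta)=\E_\beta\ell_\beta=\beta F_N'(\beta)-F_N(\beta),\qquad
B_N(\beta)=-\log\E_\beta e^{-\ell_\beta/2}=\tfrac12F_N(\beta)-F_N(\beta/2).
\]
\end{defn}

The Shannon entropy of $\P_\beta$ is $N\log2-K_N(\beta)$. Since $K_N'(\beta)=\beta F_N''(\beta)$, the function $K_N$ is increasing on $[0,\infty)$.

\begin{thm}\label{main}
Fix $p\geq2$ and $R\geq2$. There is a constant $C=C(p,R)$ such that the following hold for every $N$, every $p$-tensor $\bm J_N$, and all $\beta,u>0$.
\begin{enumerate}
\item If
\begin{equation}\label{cond}
F_N(\beta)+F_N(-\beta/R)\leq R\,B_N(\beta),
\end{equation}
then
\[
\P_\beta\bigg(|\hat\beta_N-\beta|>\frac{u\beta}{\sqrt{F_N(\beta)}}\bigg)\leq C\Big(\frac1{u^2}+\frac1{F_N(\beta)}\Big).
\]
\item More generally, with no assumption on the model, for every $L\geq\{F_N(\beta)+F_N(-\beta/R)\}/R$,
\[
\P_\beta\bigg(\ell_\beta(\bm X)\geq L\ \text{ and }\ |\hat\beta_N-\beta|>\frac{u\beta}{\sqrt{\ell_\beta(\bm X)}}\bigg)\leq C\Big(\frac1{u^2}+\frac1L\Big).
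\]
\end{enumerate}
\end{thm}

The proof is in Section \ref{sec:pfmain}. The theorem does not involve $F_N$ to the right of $\beta$, so it also applies at critical points where the order of $F_N$ changes.

\begin{remark}\label{rem:crit}
A convenient sufficient condition for \eqref{cond} is that, for some $0<\delta\leq\beta/2$,
\begin{equation}\label{crit}
\frac{\max\{F_N(\delta),F_N(-\delta)\}}{\delta}\leq\frac{F_N(\beta)}{2\beta}.
\end{equation}
Indeed, writing $\beta/2$ as a convex combination of $\delta$ and $\beta$ gives
\[
B_N(\beta)\geq\frac{\delta F_N(\beta)-\beta F_N(\delta)}{2(\beta-\delta)}\geq\frac{\delta}{4\beta}F_N(\beta).
\]
With $R=8\beta/\delta$ we also have $F_N(-\beta/R)\leq F_N(-\delta)\leq F_N(\beta)$, and \eqref{cond} follows.
\end{remark}

The next proposition, proved in Section \ref{sec:pfspec}, relates our results to the earlier hypotheses.

\begin{prop}\label{spectral}
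Fix $p\geq 2$ and $\beta>0$.
\begin{enumerate}
\item If $\sup_N\max_{\bm x}\|\bm J_N(\bm x)\|<\infty$ and $F_N(\beta)\to\infty$, then \eqref{cond} holds with a fixed $R$ for all large $N$.
\item If $\sup_N\E_\beta\|\bm J_N(\bm X)\|^2<\infty$ and \eqref{old2} holds, then $\hat\beta_N$ is $\sqrt N$-consistent at $\beta$.
\end{enumerate}
\end{prop}

By part (1), Theorem \ref{main} contains the single parameter rates of \cite{chatterjee,BM,DDDK}. Its tail bound is only polynomial in $u$, whereas that of \cite{DDDK}, for matrices with bounded row sums, is exponential. Part (2) contains the main theorem of \cite{MSB}.

\subsection{The Estimation Threshold}\label{sec:opt}
The following lower bound holds for all tensors and all estimators.

\begin{prop}\label{lower}
Let $0<\alpha<\beta$, and let $a_N\to\infty$ satisfy $\liminf_N\{K_N(\beta)-K_N(\alpha)\}/a_N=0$. Then, for any sequence of estimators, the set of points of $[\alpha,\beta]$ at which it is $\sqrt{a_N}$-consistent has Lebesgue measure zero.
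\end{prop}

For $\beta'>\beta$, convexity gives $K_N(\beta)\leq\beta F_N(\beta')/(\beta'-\beta)$. Hence, on any interval throughout which $F_N$ has the same order of growth, no estimator improves the rate in Theorem \ref{main} on a set of positive measure. For extensive models, the two bounds together give a complete answer.

\begin{thm}\label{threshold}
Fix $p\geq2$, assume \eqref{extensive}, and let
\[
\beta_*=\inf\Big\{\beta>0:\ \liminf_{N\to\infty}K_N(\beta)/N>0\Big\}\in[0,\infty].
\]
\begin{enumerate}
\item The MPL estimate is $\sqrt N$-consistent at every $\beta>\beta_*$.
\item For any sequence of estimators, the set of $\beta\in(0,\beta_*)$ at which it is $\sqrt N$-consistent has Lebesgue measure zero.
\end{enumerate}
\end{thm}

Both results are proved in Section \ref{sec:pfthr}. A null set has to be allowed in part (2), as constant estimators show.

\begin{remark}
Suppose that $p$ is odd, or that $\bm J_N$ is supported on a $p$-partite hypergraph, or that $\bm J_N$ has nonnegative entries. In the first two cases $H_N$ has a symmetric law under $\P_0$, and in the third all its moments under $\P_0$ are nonnegative. Thus $F_N(-\beta/R)\leq F_N(\beta)$, and the negative temperature plays no role in Theorem \ref{main}. Moreover $\max|H_N|=\max H_N\leq(F_N(\beta)+N\log2)/\beta$. So for these models \eqref{extensive} says only that the free energy per spin, $F_N(\beta)/N$, is bounded at one $\beta>0$.
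\end{remark}

The next two examples show that \eqref{extensive} cannot be weakened, and that neither term on the left of \eqref{cond} can be omitted. From now on we also write
\[
H_N(\bm x)=\sum_e c_ex_e,\qquad x_e=\prod_{i\in e}x_i,\qquad c_e=p!\,J_e,
\]
where $e$ runs over the $p$-element subsets of $[N]$.

\begin{example}[Frozen spins]
Let $\omega_N\to\infty$ arbitrarily slowly, and put $c_e=\omega_N$ on $n=\lfloor N/p\rfloor$ disjoint edges. Then $\max|H_N|=\Theta(N\omega_N)$ and $F_N(b)=n\log\cosh(b\omega_N)$. Hence $K_N(b)/N\to(\log2)/p$ for every $b>0$, so $\beta_*=0$. Yet by Proposition \ref{lower} no estimator is $\sqrt N$-consistent on a set of positive measure.

If instead $n=\lfloor N/(p\omega_N)\rfloor$, then \eqref{extensive} holds, and \eqref{old2} holds for every $\beta>0$. But $K_N\leq n\log 2=o(N)$, so $\beta_*=\infty$. Thus $K_N$ cannot be replaced by $F_N$ in Theorem \ref{threshold}.

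Finally, let $p=2$ and $H_N=(\sum_ix_i)^2-N$. Then $F_N(-\beta/R)\leq\beta N/R$, while $B_N(\beta)=\Theta(N)$ and $F_N(\beta)=\Theta(N^2)$. For every $\beta>0$ all spins agree with probability tending to one, and on this event $\hat\beta_N=\infty$.
\end{example}

\begin{example}[A stiff constraint]
Let $p$ be even, and let $n$ be an even integer with $\sqrt N\ll n\leq N/p$. Take $n$ disjoint blocks of $p/2$ vertices, and let $y_k$ be the product of the spins in the $k$th block. On the other vertices take a family $\mathcal M$ of $\lfloor N/(2p)\rfloor$ disjoint edges. Set
\[
H_N(\bm x)=-\sum_{k\neq l}y_ky_l+\sum_{e\in\mathcal M}x_e=n-\Big(\sum_ky_k\Big)^2+\sum_{e\in\mathcal M}x_e.
\]
Here $H_N\leq N$, and the two parts are independent under $\P_\beta$. So $F_N(\beta)$, $K_N(\beta)$ and $B_N(\beta)$ are $\Theta(N)$ for all $\beta>0$. The variables $X_e$, $e\in\mathcal M$, are i.i.d.\ with mean $\tanh\beta$, and they yield a $\sqrt N$-consistent estimator.

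The MPL estimate is not $\sqrt N$-consistent at any $\beta>0$. The event $\sum_ky_k=0$ has probability at least $(\sum_{j\in\mathbb Z}e^{-4\beta j^2})^{-1}$. On it, the decreasing function of $b$ in \eqref{mple} equals
\[
n(1-\tanh2b)+\sum_{e\in\mathcal M}(X_e-\tanh b).
\]
Let $\varepsilon=1-\tanh(2\beta+2)$. At $b=\beta+\varepsilon n/N$ this expression is at least $3\varepsilon n/4-O_P(\sqrt N)$. Hence $\hat\beta_N-\beta\geq\varepsilon n/N\gg N^{-1/2}$ with probability bounded away from zero. Note that $\max|H_N|=\Theta(n^2)$ may exceed $N$ by an arbitrarily slowly diverging factor. For $n=\Theta(N)$, the MPL estimate is not even consistent.
\end{example}

\subsection{Applications}\label{sec:app}

\subsubsection{Hypergraphs with Unbounded Degrees}
Let $d_i=\sum_{e\ni i}|c_e|$ be the weighted degree of $i$.

\begin{cor}\label{degrees}
Suppose that the degrees are uniformly integrable, that is,
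\[
\lim_{T\to\infty}\limsup_{N\to\infty}\frac1N\sum_{i=1}^Nd_i\one\{d_i>T\}=0.
\]
Then $\hat\beta_N$ is $\sqrt N$-consistent at every $\beta>0$ which satisfies \eqref{old2}. If in addition $\sum_e\min(c_e^2,1)=\Omega(N)$, then it is $\sqrt N$-consistent at every $\beta>0$.
\end{cor}

This allows power law degree distributions with a finite mean. The hypergraph result of \cite{MSB} assumes that the co-degree matrix has bounded norm, which forces $\sum_id_i^2=O(N)$.

\subsubsection{Diluted and Heavy-Tailed Spin Glasses}
We next let the couplings be random.

\begin{cor}\label{glass}
Let the $c_e$ be independent copies of a symmetric random variable $c^{(N)}$ such that
\begin{equation}\label{glasscond}
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac{N^{p-1}}{\delta}\E\log\cosh(\delta c^{(N)})=0,\qquad
\liminf_{N\to\infty}N^{p-1}\E\min\{(c^{(N)})^2,1\}>0.
\end{equation}
Then $\hat\beta_N$ is $\sqrt N$-consistent at every $\beta>0$, under the joint law of the couplings and the sample.
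\end{cor}

Let $g$ be a symmetric random variable which is not identically zero. Then \eqref{glasscond} holds in each of the following models.
\begin{itemize}
\item \emph{Sherrington--Kirkpatrick:} $c^{(N)}=N^{-(p-1)/2}g$, assuming only $\E g^2<\infty$.
\item \emph{Diluted:} $c^{(N)}=g$ with probability $\lambda N^{1-p}$ and $c^{(N)}=0$ otherwise, for any $\lambda>0$, assuming only $\E|g|<\infty$.
\item \emph{L\'evy:} $c^{(N)}=N^{-(p-1)/\alpha}g$, where $\P(|g|>t)=\Theta(t^{-\alpha})$ as $t\to\infty$ and $1<\alpha<2$.
\end{itemize}
Indeed, as $s\downarrow 0$, the quantity $\E\log\cosh(sg)$ is $O(s^2)$, $o(s)$ and $O(s^\alpha)$ in the three cases, and the second condition is immediate. In the diluted model, for each fixed $k$, there is with high probability a component consisting of $k$ edges through one vertex, otherwise disjoint, with couplings bounded away from zero. So $\min_{\bm x}\|\bm J_N(\bm x)\|\to\infty$ in probability, and \eqref{old1} fails.

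\subsection{Organization}
Section \ref{sec:pfmain} proves Theorem \ref{main}. Section \ref{sec:pfthr} proves Proposition \ref{lower} and Theorem \ref{threshold}. Proposition \ref{spectral} is proved in Section \ref{sec:pfspec}, and the two corollaries in Section \ref{sec:pfapp}.

\section{Proof of Theorem \ref{main}}\label{sec:pfmain}

In the proofs we drop the subscript $N$ from $H,F,K,B$. For $G:\cC_N\to\R$, let $\partial_iG$ be half the difference between the values of $G$ at $x_i=1$ and at $x_i=-1$. It does not depend on $x_i$. Given $b>0$, define
\[
h_i=b\,\partial_iH=pb\,m_i,\qquad W_{ij}=b\,\partial_i\partial_jH,\qquad \xi_i=x_i-\tanh h_i,\qquad w_i=\sech^2h_i.
\]
Thus $W=bp(p-1)\bm J_N(\bm x)$. Functions and products of vectors are taken coordinatewise. Since $H$ is homogeneous, $\bm x^\top h=pbH$ and $W\bm x=(p-1)h$.

Under $\P_b$, conditionally on the other spins $\bm X_{-i}$, the spin $X_i$ has mean $\tanh h_i$ and variance $w_i$. This gives the integration by parts formula
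\begin{equation}\label{ibp}
\E_b[\xi_iG]=\E_b[w_i\,\partial_iG].
\end{equation}
With $\phi(y)=y\tanh y$, it also gives
\begin{equation}\label{energy}
\E_b\sum_i\phi(h_i)=\E_b[\bm X^\top h]=pbF'(b).
\end{equation}
The last identity holds for negative $b$ as well. We will repeatedly use the variational inequality
\begin{equation}\label{gibbs}
\E_QG\leq \mathrm{KL}(Q\|P)+\log\E_Pe^G,
\end{equation}
valid for any probability measures $P,Q$ on a finite set.

The proof rests on two estimates, for the statistics
\[
S_b=\sum_ih_i\xi_i=pbH-\sum_i\phi(h_i),\qquad D_b=\sum_i\tanh^2h_i.
\]
In both of them $0<\delta\leq b$, and
\begin{equation}\label{kappaA}
\kappa=b/\delta,\qquad A=bF'(b)+F(-\delta).
\end{equation}
The first bounds the score, and is proved in Section \ref{sec:score}.

\begin{lem}\label{score}
For every $p$-tensor, $\E_bS_b^2\lesssim_p\kappa A$.
\end{lem}

The second shows that $D_b$ is large when the likelihood ratio is large. It is proved in Section \ref{sec:curv}.

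\begin{lem}\label{curv}
For every $p$-tensor, $\E_b(\ell_b-2D_b)_+^2\lesssim_p1+\kappa^2A$.
\end{lem}

We pass from the score to the estimate by truncating the local fields, as in \cite{BM,MSB}.

\begin{obs}\label{root}
Suppose that at the observed configuration, for some $b,T,Q>0$,
\[
\sum_ih_i^2\one\{|h_i|\leq T\}\geq Q\qquad\text{and}\qquad r:=|S_b|\cosh^2(2T)/Q\leq1.
\]
Then $|\hat\beta_N-b|\leq rb$.
\end{obs}

\begin{proof}
The function $\tau\mapsto\sum_ih_i(x_i-\tanh\tau h_i)$ is strictly decreasing and equals $S_b$ at $\tau=1$. On $[0,2]$ its derivative is at most $-Q\sech^2(2T)$. So it has a unique zero $\hat\tau$, and $|\hat\tau-1|\leq r$. By \eqref{mple}, $\hat\beta_N=\hat\tau b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove (2). We may assume $L,u\geq2$, since otherwise the bound is trivial for $C\geq4$. Write $\ell=\ell_\beta$ and $\delta=\beta/R$, and let $b_t=(1-t)\beta$ for $0\leq t\leq1/L$. Then $1\leq b_t/\delta\leq R$. For every function $G$,
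\[
\E_\beta[e^{-t\ell}G]=Z_t\,\E_{b_t}G,\qquad\text{where}\quad Z_t=e^{F(b_t)-(1-t)F(\beta)}\leq1
\]
by convexity. Moreover,
\begin{equation}\label{ellt}
\ell_{b_t}=(1-t)\ell-\log Z_t\geq(1-t)\ell.
\end{equation}

We average the two lemmas over the temperatures $b_t$. Let
\[
Y_t=S_{b_t}^2+(\ell_{b_t}-2D_{b_t})_+^2,\qquad Y=\int_0^{1/L}e^{-t\ell}\,Y_t\,\mathrm dt.
\]
At $b=b_t$, the quantity $A$ in \eqref{kappaA} is at most $\beta F'(b_t)+F(-\delta)\leq\E_{b_t}\ell+RL$. Lemmas \ref{score} and \ref{curv} therefore give
\begin{equation}\label{EY}
\E_\beta Y\lesssim_pR^2\int_0^{1/L}\E_\beta\big[e^{-t\ell}(1+RL+\ell)\big]\mathrm dt\leq R^2(R+2).
\end{equation}
Here we used $Z_t\leq1$ and $\int_0^{1/L}\E_\beta[\ell e^{-t\ell}]\,\mathrm dt=1-Z_{1/L}\leq1$.

Put $T=64pR$, $\lambda=16\cosh^2(2T)$ and $y=\min(u^2/4,L)/(e\lambda^2)$. Fix a configuration with $\ell\geq L$ and $Y\leq y$. Since $Y\geq e^{-1}\int_0^{1/\ell}Y_t\,\mathrm dt$, there is a $t\leq1/\ell$ with $Y_t\leq ey\ell$. Take $b=b_t$ for this $t$. Then
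\begin{equation}\label{good}
\max\{|S_b|,\ \ell_b-2D_b\}\leq\frac{\min(u/2,\sqrt L)\sqrt\ell}{\lambda}\leq\frac\ell{16}.
\end{equation}
By \eqref{ellt}, $\ell_b\geq\ell/2$, and so $D_b\geq\ell/8$. Also $0<bH\leq\ell+F(\beta)\leq(1+R)\ell$, whence
\[
\sum_i\phi(h_i)=pbH-S_b\leq2pR\,\ell.
\]
Each index with $|h_i|>T$ contributes at least $T/2$ to this sum, so there are at most $\ell/16$ such indices. Consequently
\[
\sum_ih_i^2\one\{|h_i|\leq T\}\geq D_b-\frac{\ell}{16}\geq\frac\ell{16}.
\]
By \eqref{good}, Observation \ref{root} applies with $Q=\ell/16$ and $r\leq\min(u/2,\sqrt L)/\sqrt\ell\leq1$. Hence
\[
|\hat\beta_N-\beta|\leq(r+t)\beta\leq\frac{(u/2+1)\beta}{\sqrt\ell}\leq\frac{u\beta}{\sqrt\ell}.
\]
The event in (2) is thus contained in $\{Y>y\}$. Markov's inequality and \eqref{EY} prove (2).

For (1), take $L=B(\beta)$, which is at least $F(\beta)/R$. Then
\[
\P_\beta(\ell<L)\leq e^{L/2}\,\E_\beta e^{-\ell/2}=e^{-L/2}\leq2R/F(\beta).
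\]
Now apply (2) with $u/\sqrt R$ in place of $u$.
\end{proof}

\subsection{A Grothendieck Inequality under the Gibbs Measure}
We start with a form of Grothendieck's inequality which carries a quadratic penalty. Its proof adapts the standard Gaussian truncation argument, see \cite[Section 3.5]{vershynin}.

\begin{lem}\label{groth}
Let $\Psi\geq0$, and let $M$ be a real $n\times n$ matrix with $u^\top Mv\leq\Psi+\|u\|^2+\|v\|^2$ for all $u,v\in[-1,1]^n$. Then, for any vectors $f_i,g_j$ of norm at most one in a real Hilbert space,
\[
\Big|\sum_{i,j}M_{ij}\langle f_i,g_j\rangle\Big|\leq18\Psi+2s,\qquad\text{where}\quad s=\sum_i(\|f_i\|^2+\|g_i\|^2).
\]
\end{lem}

\begin{proof}
Let $\Delta$ be the supremum of $\sum M_{ij}\langle f_i,g_j\rangle-2s$ over all such spaces and vectors. It is finite. Only inner products matter, so we may take the $f_i,g_j$ to be centered jointly Gaussian variables in $L^2$.

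Write $f_i=f_i'+f_i''$ with $f_i'=f_i\one\{|f_i|\leq3\}$, and similarly for $g_j$. A standard Gaussian $Z$ satisfies $\E Z^2\one\{|Z|>3\}<1/16$. Since the variances are at most one, $\|4f_i''\|\leq\|f_i\|$ and $\|4g_j''\|\leq\|g_j\|$. Now
\[
\E[f^\top Mg]=\E[f'^\top Mg']+\tfrac14\E[(4f'')^\top Mg]+\tfrac14\E[f'^\top M(4g'')].
\]
The hypothesis, applied to $f'/3$ and $g'/3$, bounds the first term by $9\Psi+s$. Each of the other two is at most $(\Delta+2s)/4$. So $\Delta\leq9\Psi+\Delta/2$, that is, $\Delta\leq18\Psi$. Replacing $f$ by $-f$ gives the absolute value.
\end{proof}

The next lemma is our substitute for a spectral bound. For $p\geq3$ the matrix $W$ is random and depends on the test vectors, so Lemma \ref{groth} does not apply directly. We decouple them by conditioning on the spins outside a random set. Conditioning of this kind is used in \cite{DDDK}, for the different purpose of reaching Dobrushin's regime.

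\begin{lem}\label{bilinear}
Let $f,g:\cC_N\to\R^N$ satisfy $\E_b[f_i^2\mid\bm X_{-i}]\leq1$ and $\E_b[g_i^2\mid\bm X_{-i}]\leq1$ for all $i$. Then
\[
|\E_b[f^\top Wg]|\lesssim_p\kappa\big(A+\E_b\|f\|^2+\E_b\|g\|^2\big).
\]
\end{lem}

\begin{proof}
Fix $I\subseteq[N]$. Write $bH=\sum_{k=0}^pU_k$, where $U_k=b\sum_{|e\cap I|=k}c_ex_e$. Then $U_2=\frac12\bm x^\top W^I\bm x$, where $W^I$ has zero diagonal and
\[
W^I_{ij}=b\sum_{e:\ e\cap I=\{i,j\}}c_e\,x_{e\setminus\{i,j\}}\qquad(i\neq j).
\]
This matrix is supported on $I\times I$ and depends only on $\bm x_{I^c}$.

\emph{Step 1: exponential moments of $U_2$.} For $\tau\in[-1,1]$ let $U(\tau)=\sum_k\tau^kU_k$. This is the mean value of $bH$ after each spin in $I$ is flipped independently with probability $(1-\tau)/2$. The flips preserve $\P_0$, so Jensen's inequality gives $\log\E_0e^{sU(\tau)}\leq F(sb)$ for all real $s$.

By Lagrange interpolation, $U_2=\sum_{r=0}^p\gamma_rU(\tau_r)$ with $\tau_r\in[-1,1]$ and $\gamma_r$ depending only on $p$. Let $\Gamma=\sum_r|\gamma_r|$ and $\theta=1/(\kappa\Gamma)$. Each of $\theta U_2$ and $-\theta U_2$ is a convex combination of functions $\pm U(\tau_r)/\kappa$. By H\"older's inequality,
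\begin{equation}\label{U2}
\log\E_0e^{\pm\theta U_2}\leq\max\{F(\delta),F(-\delta)\}\leq A,
\end{equation}
since $F(\delta)\leq F(b)\leq bF'(b)$.

\emph{Step 2: a bound on the cube.} Let $\Psi_\pm(\bm x_{I^c})=\log\E_0[e^{\pm\theta U_2}\mid\bm X_{I^c}=\bm x_{I^c}]$. These functions are nonnegative, because $U_2$ has conditional mean zero. By \eqref{gibbs} and \eqref{U2},
\begin{equation}\label{Psi}
\E_b\Psi_\pm\leq K(b)+A\leq2A.
\end{equation}
For $z\in[-1,1]^I$, the product measure on $\{-1,1\}^I$ with mean $z$ has divergence at most $\|z\|^2$ from the uniform measure. So \eqref{gibbs} also gives $\pm\frac\theta2z^\top W^Iz\leq\Psi_\pm+\|z\|^2$. Use the upper sign with $z=(u+v)/2$ and the lower sign with $z=(u-v)/2$, and add. This yields
\[
\theta\,u^\top W^Iv\leq2(\Psi_++\Psi_-)+\|u\|^2+\|v\|^2\qquad\text{for all }u,v\in[-1,1]^I.
\]

\emph{Step 3: conditioning and averaging.} Condition on $\bm X_{I^c}$ under $\P_b$. Then $W^I$ is a fixed matrix. For $i\in I$, the tower property shows that $f_i$ and $g_i$ have norm at most one in $L^2$ of the conditional law. Apply Lemma \ref{groth} to $\theta W^I$ in this space and take expectations. By \eqref{Psi},
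\[
\theta\,|\E_b[f^\top W^Ig]|\leq144A+2\E_b\|f\|^2+2\E_b\|g\|^2.
\]
Finally, the average of $W^I$ over all $I\subseteq[N]$ is $2^{-p}W$.
\end{proof}

Call $f$ \emph{tame} if $\E_b[f_i^2\mid\bm X_{-i}]\leq4\tanh^2h_i$ for all $i$. Since $\tanh^2y\leq\phi(y)$, \eqref{energy} gives $\E_bD_b\leq pA$. Lemma \ref{bilinear}, applied to $f/2$ and $g/2$, then shows that
\begin{equation}\label{tame}
|\E_b[f^\top Wg]|\lesssim_p\kappa A\qquad\text{for all tame }f,g.
\end{equation}
Let $\psi(y)=\tanh(y/2)$. The inequality $|y|\sech y\leq|\tanh y|$ shows that
\[
hw,\qquad|h|\xi,\qquad\phi'(h),\qquad\tanh h,\qquad(\tanh^2)'(h),\qquad\psi(h)
\]
are all tame. It also gives $\E_b\sum_ih_i^2w_i\leq\E_bD_b\leq pA$.

\subsection{Proof of Lemma \ref{score}}\label{sec:score}
We need a chain rule which stays useful when the entries of $W$ are large. Define
\[
\rho_i=\sum_jW_{ij}\,\partial_i[\psi(h_j)].
\]
We claim that $\rho_i\geq0$ and that, for $\eta=\phi$ and for $\eta=\tanh^2$,
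\begin{equation}\label{chain}
\Big|\partial_i\sum_j\eta(h_j)-\sum_jW_{ij}\eta'(h_j)\Big|\leq C_0\rho_i,
\end{equation}
where $C_0$ is an absolute constant.

To see this, write $h_j=a+W_{ij}x_i$, where $a$ and $W_{ij}$ do not depend on $x_i$. Let $\mathcal I=[a-|W_{ij}|,a+|W_{ij}|]$. Then
\[
W_{ij}\,\partial_i[\psi(h_j)]=\tfrac12|W_{ij}|\int_{\mathcal I}\psi'\geq0.
\]
Also $\partial_i[\eta(h_j)]$ is $W_{ij}$ times the average of $\eta'$ over $\mathcal I$. Since $h_j\in\mathcal I$,
\[
|\partial_i[\eta(h_j)]-W_{ij}\eta'(h_j)|\leq|W_{ij}|\int_{\mathcal I}|\eta''|.
\]
For both choices of $\eta$ we have $|\eta''(y)|=O(e^{-|y|})$, while $\psi'(y)\geq\frac12e^{-|y|}$. Summing over $j$ proves \eqref{chain}.

The remainder $\rho_i$ can itself be integrated by parts. If $\alpha_i$ does not depend on $x_i$, then neither does $\alpha_iW_{ij}$, and \eqref{ibp} gives
\begin{equation}\label{rho}
\E_b\sum_i\alpha_iw_i\rho_i=\E_b\sum_{i,j}\alpha_i\xi_iW_{ij}\psi(h_j)=\E_b[(\alpha\xi)^\top W\psi(h)].
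\end{equation}

Now $\E_bS_b^2=\sum_i\E_b[\xi_ih_iS_b]=\sum_i\E_b[h_iw_i\,\partial_iS_b]$ by \eqref{ibp}, and $\partial_iS_b=ph_i-\partial_i\sum_j\phi(h_j)$. Using \eqref{chain}, and then \eqref{rho} with $\alpha_i=|h_i|$, we obtain
\begin{equation}\label{scoreineq}
\E_bS_b^2\leq p\,\E_b\sum_ih_i^2w_i-\E_b[(hw)^\top W\phi'(h)]+C_0\,\E_b[(|h|\xi)^\top W\psi(h)].
\end{equation}
The first term is at most $p^2A$, and the other two are bounded by \eqref{tame}. \qed

\subsection{Proof of Lemma \ref{curv}}\label{sec:curv}
Let $V=\ell_b-2D_b$. We first show that, for every $\chi:\cC_N\to[0,\infty)$,
\begin{equation}\label{lsi}
\E_b[\chi^2V]\leq4\,\E_b\sum_iw_i(\partial_i\chi)^2.
\end{equation}
Write $\Ent_b(G)=\E_b[G\log G]-\E_bG\log\E_bG$. The logarithmic Sobolev inequality of Gross \cite{gross} states that $\Ent_0(G^2)\leq2\sum_i\E_0(\partial_iG)^2$ for every $G$. Take $G=\chi\sqrt q$, where $q=e^{\ell_b}$. Then
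\[
\Ent_0(G^2)=\E_b[\chi^2\ell_b]+\Ent_b(\chi^2)\geq\E_b[\chi^2\ell_b].
\]
Let $\bm x,\bm x'$ differ only in coordinate $i$, and label them so that $q(\bm x')=e^{-2|h_i|}q(\bm x)$. Then
\[
|G(\bm x)-G(\bm x')|\leq\chi(\bm x)\sqrt{q(\bm x)}\,(1-e^{-|h_i|})+2\sqrt{q(\bm x')}\,|\partial_i\chi|.
\]
Denote the average over $\{\bm x,\bm x'\}$ by $\langle\cdot\rangle$. We have $1-e^{-|h_i|}\leq\tanh|h_i|$ and $q(\bm x')\leq w_i\langle q\rangle$. Hence
\[
(\partial_iG)^2\leq\langle\chi^2q\rangle\tanh^2h_i+2\langle q\rangle w_i(\partial_i\chi)^2.
\]
Taking expectations under $\P_0$ and summing over $i$ proves \eqref{lsi}.

Let $\zeta(y)=\min(y^2,|y|)$, and choose $\chi=(\sqrt{V_+}-1)_+$. A change of size $v$ in $V$ changes $\chi$ by at most $\min(v/2,\sqrt v)$, so $(\partial_i\chi)^2\leq\zeta(\partial_iV)$. Also $\chi^2V\geq0$ everywhere, and $\chi^2V\geq V^2/4$ where $V\geq4$. Therefore
\[
\E_bV_+^2\leq16+16\,\E_b\sum_iw_i\,\zeta(\partial_iV).
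\]
Put $z=W(\tanh^2)'(h)$. By \eqref{chain}, $|\partial_iV|\leq|h_i|+2|z_i|+2C_0\rho_i$. So $\zeta(\partial_iV)$ is at most an absolute constant times $h_i^2+\zeta(z_i)+\rho_i$. We bound the three contributions in turn.

The first is $\E_b\sum_iw_ih_i^2\leq pA$.

For the second, let $\clip(y)$ be the point of $[-1,1]$ nearest to $y$, so that $\zeta(y)=y\clip(y)\geq\clip(y)^2$. Set $\Sigma=\E_b\sum_i\zeta(z_i)$. Apply Lemma \ref{bilinear} with $f=\varepsilon\clip(z)$ and $g=\frac12(\tanh^2)'(h)$, where $0<\varepsilon\leq1$. It gives $\varepsilon\Sigma\leq C_1\kappa(A+\varepsilon^2\Sigma)$ for some $C_1=C_1(p)\geq1$. The choice $\varepsilon=1/(2C_1\kappa)$ shows that $\Sigma\leq4C_1^2\kappa^2A$.

For the third, use \eqref{rho} with $\alpha_i=1$, together with $W\bm x=(p-1)h$:
\[
\E_b\sum_iw_i\rho_i=(p-1)\E_b[h^\top\psi(h)]-\E_b[(\tanh h)^\top W\psi(h)]\lesssim_p\kappa A.
\]
The last step uses $y\psi(y)\leq\phi(y)$, \eqref{energy} and \eqref{tame}. \qed

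\section{Proofs from Section \ref{sec:opt}}\label{sec:pfthr}

\subsection{Proof of Proposition \ref{lower}}
The argument is in the spirit of Le Cam's proof that superefficiency is confined to a null set \cite{lecam}. Since $\frac{\mathrm d}{\mathrm db}\P_b(\bm x)=(H(\bm x)-F'(b))\P_b(\bm x)$ and $K'(b)=bF''(b)$, two applications of the Cauchy--Schwarz inequality give
\[
\sum_{\bm x}\max_{b\in[\alpha,\beta]}\P_b(\bm x)\leq1+\int_\alpha^\beta\sqrt{F''(b)}\,\mathrm db\leq1+\sqrt{(K(\beta)-K(\alpha))\log(\beta/\alpha)}.
\]
For an estimator $T_N$ and a positive integer $M$, let $\pi_N(b)=\P_b(|T_N-b|\leq M/\sqrt{a_N})$. A given configuration contributes to $\pi_N(b)$ only for $b$ in an interval of length at most $2M/\sqrt{a_N}$. Hence
\[
\int_\alpha^\beta\pi_N(b)\,\mathrm db\leq\frac{2M}{\sqrt{a_N}}\Big(1+\sqrt{(K(\beta)-K(\alpha))\log(\beta/\alpha)}\Big).
\]
The right side tends to zero along a subsequence. By Fatou's lemma, for almost every $b\in[\alpha,\beta]$ we have $\liminf_N\pi_N(b)=0$ for all $M$. At such $b$, the sequence $T_N$ is not $\sqrt{a_N}$-consistent. \qed

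\subsection{Proof of Theorem \ref{threshold}}
Let $\beta>\beta_*$, and choose $\beta'$ with $\max(\beta_*,\beta/2)<\beta'<\beta$. The derivative of $F(b)/b$ is $K(b)/b^2$, and $K$ is nonnegative and increasing. Therefore
\[
B(\beta)=\frac\beta2\int_{\beta/2}^\beta\frac{K(b)}{b^2}\,\mathrm db\geq\frac{\beta-\beta'}{2\beta'}K(\beta')=\Omega(N).
\]
For every $R\geq2$ we have $F(\beta)+F(-\beta/R)\leq2\beta\max|H|=O(N)$. So \eqref{cond} holds with a fixed $R$ for all large $N$. Since $F(\beta)\geq2B(\beta)=\Omega(N)$, Theorem \ref{main} gives (1).

If $\beta<\beta_*$, then $\liminf_NK_N(\beta)/N=0$. Part (2) follows from Proposition \ref{lower} with $a_N=N$, applied to countably many intervals which cover $(0,\beta_*)$. \qed

\section{Proof of Proposition \ref{spectral}}\label{sec:pfspec}

Regard $H$ as a multilinear polynomial on $[-1,1]^N$. Its Hessian on $\cC_N$ is $\nabla^2H=p(p-1)\bm J_N(\bm x)$. Let $\sigma^2=\sum_ec_e^2$.

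\begin{lem}\label{twosided}
Suppose that $\|\nabla^2H\|\leq\Lambda$ on $\cC_N$. Then $F(b)\leq4b^2(\sigma^2+4\Lambda^2)$ for $|b|\leq1/(4\Lambda)$. Moreover, for every $\beta>0$, we have $F(\beta)\geq c\sigma^2$ with $c=c(p,\Lambda,\beta)>0$.
\end{lem}

\begin{proof}
Let $G=\|\nabla H\|$, and let $\bm x^{(i)}$ be $\bm x$ with the $i$th spin flipped. Where $G(\bm x)>0$, convexity of the norm gives
\[
G(\bm x)-G(\bm x^{(i)})\leq2x_i\big(\nabla^2H(\bm x)\nabla H(\bm x)\big)_i/G(\bm x).
\]
Thus $\sum_i(G(\bm x)-G(\bm x^{(i)}))_+^2\leq4\Lambda^2$ everywhere. By \cite[Theorem 5.3]{BLM}, this implies $\P_0(G>\E_0G+t)\leq e^{-t^2/(4\Lambda^2)}$ for $t>0$. Hence $\E_0\exp\{(G-\E_0G)_+^2/(8\Lambda^2)\}\leq2$. Since $\E_0G^2=p\sigma^2$, \eqref{gibbs} gives
\[
\E_bG^2\leq2p\sigma^2+16\Lambda^2(K(b)+1).
\]
Using \eqref{energy}, $\phi(y)\leq y^2$ and $K(b)\leq bF'(b)$, we get
\[
bF'(b)\leq2b^2\sigma^2+8b^2\Lambda^2(bF'(b)+1).
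\]
As $F(b)\leq bF'(b)$, the upper bound follows.

For the lower bound, fix $I\subseteq[N]$. Let $\bm y$ have independent uniform signs on $I^c$ and zeros on $I$. Put $Z_i=\partial_iH(\bm y)$ and $v_i=\clip(Z_i)\one\{i\in I\}$. Given $\bm y$, draw independent spins with mean vector $\bm y+\varepsilon v$, where $0<\varepsilon\leq1$. The resulting law on $\cC_N$ has divergence at most $\varepsilon^2\E\|v\|^2$ from $\P_0$, and under it $H$ has mean $\E H(\bm y+\varepsilon v)$.

By multilinearity, $\|\nabla^2H\|\leq\Lambda$ on all of $[-1,1]^N$. Also $\E H(\bm y)=0$ and $\|v\|^2\leq\sum_{i\in I}\zeta(Z_i)$. So \eqref{gibbs} and Taylor's formula give
\[
F(\beta)\geq\big(\beta\varepsilon-\tfrac12\beta\Lambda\varepsilon^2-\varepsilon^2\big)\sum_{i\in I}\E\zeta(Z_i).
\]
Fix $\varepsilon$ so that the bracket is positive.

We have $\E Z_i^2\leq\sum_{e\ni i}c_e^2\leq\E_0\sum_j(\partial_i\partial_jH)^2\leq\Lambda^2$. Since $Z_i$ has degree $p-1$, Bonami's inequality \cite[Section 9.1]{odonnell} gives $\E Z_i^4\leq9^{p-1}(\E Z_i^2)^2$. Now $y^2\leq T\zeta(y)+y^4/T^2$ for $T\geq1$. With $T^2=1+2\cdot9^{p-1}\Lambda^2$ this yields $\E Z_i^2\leq2T\,\E\zeta(Z_i)$. Finally, the average of $\sum_{i\in I}\E Z_i^2$ over all $I$ is $p2^{-p}\sigma^2$.
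\end{proof}

\noindent\emph{Proof of} (1). By Lemma \ref{twosided}, once $F(\beta)\geq1$ we have $F(\pm\delta)\leq C\delta^2F(\beta)$ for all small $\delta$, with $C$ independent of $N$ and $\delta$. So \eqref{crit} holds for a fixed $\delta$. \qed

\medskip
\noindent\emph{Proof of} (2). Take $b=\beta$ in \eqref{scoreineq}. The vectors $hw$, $\phi'(h)$ and $\psi(h)$ have norm at most $2\sqrt N$, and $\E_\beta\|h\xi\|^2\leq N$. Since $\E_\beta\|W\|^2=O(1)$, the Cauchy--Schwarz inequality gives $\E_\beta S_\beta^2=O(N)$.

Next, $\E_\beta e^{-\ell_\beta}=1$ implies $\P_\beta(\beta H<F(\beta)/2)\leq e^{-F(\beta)/2}$. By \eqref{old2}, there is thus a $\gamma>0$ such that $\sum_i\phi(h_i)=p\beta H-S_\beta\geq2\gamma N$ with probability tending to one. Also $\|h\|^2\leq N\|W\|^2=O_P(N)$. Hence
\[
\sum_ih_i^2\one\{|h_i|\leq T\}\geq\sum_i\phi(h_i)-\frac{\|h\|^2}T\geq\gamma N
\]
with probability arbitrarily close to one, if $T$ and then $N$ are large. Observation \ref{root} completes the proof. \qed

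\section{Proofs from Section \ref{sec:app}}\label{sec:pfapp}

\subsection{Proof of Corollary \ref{degrees}}
Since $|\partial_iH|\leq d_i$, \eqref{energy} gives $|F'(b)|\leq\sum_id_i\tanh(|b|d_i)$. Hence, for all $\delta,T>0$,
\[
\frac{F(\pm\delta)}\delta\leq\delta T^2N+\sum_id_i\one\{d_i>T\}.
\]
If \eqref{old2} holds, choosing $T$ large and then $\delta$ small gives \eqref{crit} for all large $N$. Theorem \ref{main} proves the first claim.

For the second, let $H'$ consist of the terms of $H$ all of whose vertices have $d_i\leq T$. It is a conditional expectation of $H$ under $\P_0$. By Jensen's inequality, its log-partition function is at most $F$. The Hessian of $H'$ has absolute row sums at most $(p-1)T$. The sum of its squared coefficients is at least
\[
\sum_e\min(c_e^2,1)-\sum_id_i\one\{d_i>T\},
\]
which is $\Omega(N)$ for a large fixed $T$. Lemma \ref{twosided}, applied to $H'$, gives \eqref{old2} for every $\beta>0$. \qed

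\subsection{Proof of Corollary \ref{glass}}
In this proof $\E$ refers to the couplings, and $c=c^{(N)}$. Since $\log\cosh y\geq\zeta(y)/3$, the first condition in \eqref{glasscond}, with $\delta=1/T$, gives
\begin{equation}\label{trunc}
\lim_{T\to\infty}\limsup_{N\to\infty}N^{p-1}\E|c|\one\{|c|>T\}=0,\qquad N^{p-1}\E c^2\one\{|c|\leq T\}=O_T(1).
\end{equation}

We first show that $\E F(\beta)=\Omega(N)$. Let $I=\{1,\ldots,\lfloor N/2\rfloor\}$. The function $F(\beta)$ is convex in the couplings, which are independent and centered. So $\E F(\beta)$ does not increase if we keep only the edges with $|e\cap I|=1$. In that model, sum over the spins in $I$ and apply Jensen's inequality to the remaining spins. By symmetry of the couplings,
\[
\E F(\beta)\geq|I|\,\E\log\cosh\Big(\beta\sum_{k=1}^nc_k\Big),\qquad n=\binom{N-|I|}{p-1},
\]
where the $c_k$ are independent copies of $c$.

The variable $\sum_k\min(c_k^2,1)$ has mean $\mu=\Omega(1)$ by \eqref{glasscond}, and second moment at most $\mu+\mu^2$. By the Paley--Zygmund inequality it is at least $\mu/2$ with probability $\Omega(1)$. Given the absolute values $|c_k|$, the same inequality shows that $(\sum_kc_k)^2\geq\frac12\sum_kc_k^2$ with probability at least $1/12$. Thus $\E F(\beta)=\Omega(N)$.

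Next, let $F^T$ be the log-partition function with couplings $c_e\one\{|c_e|\leq T\}$. Since $F(\beta)$ is $\beta$-Lipschitz in each coupling,
\[
\E|F(\beta)-F^T(\beta)|\leq\beta N^p\,\E|c|\one\{|c|>T\},\qquad\Var F^T(\beta)\leq\beta^2N^p\,\E c^2\one\{|c|\leq T\},
\]
the second bound by the Efron--Stein inequality. By \eqref{trunc}, $\E|F(\beta)-\E F(\beta)|=o(N)$. So there is a $\gamma>0$ such that $F(\beta)\geq\gamma N$ with probability tending to one.

Finally, Jensen's inequality over the signs of the couplings gives $\E F(\pm\delta)\leq N^p\,\E\log\cosh(\delta c)$. Let $\varepsilon>0$. By \eqref{glasscond} and Markov's inequality, there is a $\delta\in(0,\beta/2]$ such that, for all large $N$, both \eqref{crit} and $F(\beta)\geq\gamma N$ hold with probability at least $1-\varepsilon$. On this event Theorem \ref{main} applies, conditionally on the couplings, with $R=8\beta/\delta$. Since $\varepsilon$ is arbitrary, the corollary follows. \qed

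\begin{thebibliography}{99}

\bibitem{besag}
J. Besag, Statistical analysis of non-lattice data, {\it The Statistician}, Vol. 24 (3), 179--195, 1975.

\bibitem{BM}
B. B. Bhattacharya and Sumit Mukherjee, Inference in Ising models, {\it Bernoulli}, Vol. 24 (1), 493--525, 2018.

\bibitem{BLM}
S. Boucheron, G. Lugosi, and P. Massart, {\it Concentration Inequalities: A Nonasymptotic Theory of Independence}, Oxford University Press, 2013.

\bibitem{chatterjee}
S. Chatterjee, Estimation in spin glasses: A first step, {\it The Annals of Statistics}, Vol. 35 (5), 1931--1946, 2007.

\bibitem{CSW}
W.-K. Chen, A. Sen, and Q. Wu, Joint parameter estimations for spin glasses, {\tt arXiv:2406.10760}, 2024.

\bibitem{DDDK}
Y. Dagan, C. Daskalakis, N. Dikkala, and A. V. Kandiros, Learning Ising models from one or multiple samples, {\it Symposium on Theory of Computing (STOC)}, 2021, {\tt arXiv:2004.09370}.

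\bibitem{DDP}
C. Daskalakis, N. Dikkala, and I. Panageas, Logistic regression with peer-group effects via inference in higher-order Ising models, {\it AISTATS}, 3653--3663, 2020.

\bibitem{deb}
N. Deb, Pivotal CLTs for pseudolikelihood via conditional centering in dependent random fields, {\tt arXiv:2510.04972}, 2025.

\bibitem{GM}
P. Ghosal and Sumit Mukherjee, Joint estimation of parameters in Ising model, {\it The Annals of Statistics}, Vol. 48 (2), 785--810, 2020.

\bibitem{gross}
L. Gross, Logarithmic Sobolev inequalities, {\it American Journal of Mathematics}, Vol. 97 (4), 1061--1083, 1975.

\bibitem{KHR}
F. Koehler, A. Heckett, and A. Risteski, Statistical efficiency of score matching: The view from isoperimetry, {\tt arXiv:2210.00726}, 2022.

\bibitem{lecam}
L. Le Cam, On some asymptotic properties of maximum likelihood estimates and related Bayes' estimates, {\it University of California Publications in Statistics}, Vol. 1, 277--330, 1953.

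\bibitem{MSB}
Somabha Mukherjee, J. Son, and B. B. Bhattacharya, Estimation in tensor Ising models, {\tt arXiv:2008.12882}, 2020.

\bibitem{MSW}
Sumit Mukherjee, A. Sen, and Q. Wu, Joint parameters estimation in cubic tensor model, {\tt arXiv:2607.29619}, 2026.

\bibitem{odonnell}
R. O'Donnell, {\it Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{vershynin}
R. Vershynin, {\it High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
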